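# Cocomparability Graphs Are Better-Quasi-Ordered by Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minor relation on cocomparability graphs, the incomparability graphs of finite partial orders. It is a long-standing open problem whether the finite graphs are better-quasi-ordered by minors. Thomas proved this under a bound on the tree-width. We prove it for all cocomparability graphs, and hence for interval graphs and permutation graphs, with no bound on any width parameter. As a consequence, the minor-closed classes generated by cocomparability graphs contain no infinite antichain, and on these graphs every minor-monotone parameter has a finite universal obstruction. The proof works with minor models that leave a fixed fraction of the host's connectivity unused.

## 1. Introduction

We study the minor relation on finite graphs, which is a well quasi order (WQO) by the theorem of Robertson and Seymour [RS04]. Being a WQO is a fragile property: Rado found a WQO whose downward-closed sets contain an infinite antichain [Rad54]. Nash-Williams therefore introduced better quasi orders (BQO), which are stable under forming powersets and transfinite sequences [NW65b, NW68].

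The finite graphs are conjectured to form a BQO under minors. Pequignot singles out this order as the one natural WQO whose status is unknown [Peq17]. Georgakopoulos showed that the conjecture is equivalent to the countable rayless graphs being a WQO [Geo25]. Even its first consequence, that minor-closed classes form a WQO under inclusion, is open [Geo25, KMT26]. That consequence would give finite universal obstructions for all minor-monotone parameters [PPT23].

**Unbounded Width.** Thomas proved the conjecture for the graphs of tree-width at most $k$, for each fixed $k$ [Tho89]. To prove the WQO property, one can often reduce to this case, because all graphs in a bad sequence exclude the first one. For BQOs this reduction is not available. In a sequence of minor-closed classes, each class may have bounded tree-width while the bounds grow.

We overcome this obstacle for the cocomparability graphs. They include the interval graphs and the permutation graphs, and have unbounded tree-width and clique-width [GR00]. We prove the following.

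> *The finite cocomparability graphs are better-quasi-ordered by minors.*

The conjecture for arbitrary finite graphs remains open. Our proof uses neither the Graph Minor Theorem nor Thomas's theorem.

**Transparent Models.** A cocomparability graph can be laid out on a line, and its connectivity varies along the line. Where the connectivity is bounded, we match separators exactly. Where it is unbounded, we cut the graph into cells, embed the cells recursively, and join them using spare connectivity of the host. The recursion has unbounded depth, so one has to explain why the spare connectivity never runs out. To this end, we strengthen the minor relation: a model has to leave a fixed fraction of the connectivity unused, up to an additive error. The key step shows that every level of the recursion frees more connectivity than it consumes.

A second difficulty arises between the bounded and the unbounded regime. The separators on both sides of a highly connected region have to be linked into it simultaneously, and they may compete for the same vertices. We resolve this by a submodularity argument.

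**Related Work.** The closest result is Thomas's theorem [Tho89], whose scope is incomparable to ours. Thomassé showed that cographs, a subclass of the cocomparability graphs, form a BQO even under induced subgraphs [Tho00]. That relation is not a WQO on interval graphs or permutation graphs.

We use several known techniques. Minimal bad arrays are due to Nash-Williams [NW65b], and were studied for arbitrary relations by Marcone [Mar94]. Linking separators of equal order goes back to [RS90, Tho89]. Descending through separators of increasing order follows the pattern of Kříž's proof of the gap-embedding theorem [Kri89], and Lemma 6.1 is a simple gap-embedding statement for words. The vertex orderings are standard [KS93].

**Outline.** Section 2 collects the basics on arrays and ordered graphs. Section 3 derives the main theorem from two propositions. Section 4 proves the first, and Sections 5 and 6 prove the second. Section 7 concludes.

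## 2. Arrays and Ordered Graphs

**Arrays.** A *front* on an infinite *base* $\Omega\subseteq\mathbb N$ is a set of non-empty finite subsets of $\Omega$ that contains exactly one initial segment of each infinite $X\subseteq\Omega$. The members contained in an infinite $\Omega'\subseteq\Omega$ form a *subfront*. We write $\sigma\lhd\tau$ if, for some infinite $X$, the set $\sigma$ is an initial segment of $X$ and $\tau$ is one of $X\setminus\{\min X\}$. A statement holds *eventually* if it holds for all $\sigma$ with $\min\sigma$ large enough.

An *array* is a map $f$ defined on a front. Suppose each $\sigma$ comes with a binary relation $R_\sigma$. We call $f$ *bad* if $f(\sigma)\mathrel{R_\sigma}f(\tau)$ holds for no pair $\sigma\lhd\tau$, and *perfect* if it holds for all of them. A quasi order $\le$ is a *BQO* if it has no bad array, where $R_\sigma$ is $\le$ throughout.

**Lemma 2.1** ([NW65a], see [Peq17]). *Every finite colouring of a front, or of its pairs $\sigma\lhd\tau$, is constant on a subfront.*

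Hence every array is bad or perfect on a subfront. By diagonalizing, countably many finite colourings can be made eventually constant on one subfront.

**Lemma 2.2.** *Let $\prec$ be a strict partial order along which some size in $\mathbb N$ strictly increases. Assume that $x\mathrel{R_\sigma}y\prec z$ implies $x\mathrel{R_\sigma}z$. For every bad array $f$ there is a bad array $g\preceq f$ on a subfront that is minimal: no array $h\prec g$ on a further subfront is bad. Arrays are compared pointwise.*

*Proof.* We choose a base $a_0<a_1<\dots$ and the values of $g$ step by step. In step $i$, consider the bad arrays $\preceq f$ on subfronts whose base starts with $a_0,\dots,a_{i-1}$ and which agree with the values fixed so far. Let $a_i$ be the next base element of one of them. Among those with this next element, take one that minimizes the total size of its values at the $\sigma$ with $\max\sigma=a_i$, and fix these values. The resulting $g$ is bad.

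Suppose $h\prec g$ is bad on a subfront with base $\Omega'$. Let $a_i$ be the least maximum of a member of this subfront. On the base $\{a_0,\dots,a_i\}\cup\Omega'$, use $h$ for members inside $\Omega'$ and $g$ for the others. If $\sigma\lhd\tau$ and $\sigma\subseteq\Omega'$, then $\tau\subseteq\Omega'$, since each element of $\tau$ lies in $\sigma$ or exceeds $\max\sigma\ge a_i$. The new array is therefore bad. It contradicts the choice in step $i$. ∎

**Lemma 2.3.** *Let $\mu$ be an array of numbers that tends to infinity with $\min\sigma$, and let $\Phi:\mathbb N\to\mathbb N$ be monotone. On a subfront, $\mu(\tau)\ge\Phi(\mu(\sigma)+\min\sigma)$ for all $\sigma\lhd\tau$.*

*Proof.* Otherwise, the inequality fails for all pairs on a subfront. Fix a member $\sigma_0$ of it, with $r$ elements. Let $X$ consist of $\sigma_0$ and all base elements above some $x>\max\sigma_0$. Removing the first $r$ elements of $X$ one by one yields $\sigma_0\lhd\dots\lhd\sigma_r$. Then $\mu(\sigma_r)$ is bounded independently of $x$, although $\min\sigma_r>x$. ∎

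**Ordered Graphs.** A *model* of $G$ in $H$ assigns disjoint connected *branch sets* of $H$ to the vertices of $G$, so that adjacent vertices receive adjacent sets. If there is one, $G$ is a *minor* of $H$.

Number the vertices of a cocomparability graph $1,\dots,N$ along a linear extension of the partial order. Then, whenever $x<y<z$ and $xz$ is an edge, $y$ is adjacent to $x$ or to $z$. We call a graph with such a numbering an *ordered graph*. Induced subgraphs inherit the property.

The *gaps* are $0,\dots,N$, where gap $t$ lies between the vertices $t$ and $t+1$. We write $[a,b]$ for an interval of gaps and $(a,b]$ for the vertices between them. The *span* of a vertex set is the interval from its least to its greatest vertex. An edge or a connected set *crosses* $t$ if it has a vertex $\le t$ and a vertex $>t$. It crosses $[a,b]$ if it crosses $a$ and $b$. A vertex set *covers* $t$ if it meets all edges that cross $t$.

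The *width* $\kappa_G(t)$ is the maximum number of disjoint edges crossing $t$. By Kőnig's theorem, it is also the minimum size of a cover. It changes by at most one from one gap to the next. For induced subgraphs we keep using the gaps of the whole graph.

**Lemma 2.4.** *The following hold in an ordered graph $G$.*

1. *Two connected sets with intersecting spans share a vertex or are adjacent.*
2. *If $W$ covers no gap in $[a,b]$, then one component of $G-W$ crosses $[a,b]$ and contains $(a,b]\setminus W$.*
3. *If $\kappa\ge p$ on $[a,b]$, then $p$ disjoint paths cross $[a,b]$.*

*Proof.* For (1), one set has a vertex in the span of the other. This vertex belongs to the other set or lies between the ends of one of its edges. For (2), pick an edge of $G-W$ crossing each gap, and apply (1). Claim (3) follows by Menger's theorem. ∎

A family of $p$ disjoint paths between two vertex sets is a *tight linkage* if it has the fewest vertices among all such families. Tight linkages do little harm to the width.

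**Lemma 2.5.** *Among any disjoint edges that cross a common gap, at most $24p^2$ meet a given tight linkage of $p$ paths.*

*Proof.* Suppose more do. By symmetry, some path $P$ contains more than $12p$ of their left ends. Select $2p+2$ of these, $x_1<\dots<x_{2p+2}$, at mutual distance at least three along $P$. Let $y_i$ be the right end belonging to $x_i$. The path $P$ is induced, so $y_i$ is adjacent to $x_j$ for all $j>i$. Hence $y_1,\dots,y_{2p-1}$ are adjacent to the last three $x_j$, which we call $x,x',x''$ in their order along $P$.

None of these $y_i$ lies on $P$, as $P$ is induced. If one avoids the linkage, it shortens $P$. Otherwise three of them, $y,y',y''$, occur in this order on another path. Replace the segment from $x$ to $x''$ by $xy'x''$, and the segment from $y$ to $y''$ by $yx'y''$. This gives a linkage with fewer vertices. ∎

**Separations.** A *separation* is a pair $(A,B)$ of sets whose union is the vertex set, with no edge between $A\setminus B$ and $B\setminus A$. Its *separator* is $A\cap B$, its *interior* is $A\setminus B$, and its *order* is $|A\cap B|$. We write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. The orders of the meet $(A\cap A',B\cup B')$ and the join $(A\cup A',B\cap B')$ add up to the sum of the two original orders.

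A *$t$-separation* has $(0,t]\subseteq A$ and $(t,N]\subseteq B$. Its separator is an arbitrary cover of $t$. Let $(A_t,B_t)$ be a $t$-separation of order $\kappa(t)$ that minimizes $|A_t|-|B_t|$. We denote its separator by $C_t$ and its interior by $I_t$.

These separations increase with $t$. Indeed, for $t'<t$ the meet is a $t'$-separation and the join is a $t$-separation. So both have minimum order, and the meet equals $(A_{t'},B_{t'})$.

A *frame* on $[g,h]$ is a separation $(A,B)$ with
$$\emptyset\ne A\setminus B\subseteq(g,h]\subseteq A .$$
Its separator covers $g$ and $h$. To see this, note that an edge crossing one of these gaps has an end in $(g,h]$, or else has an end adjacent to the interior.

## 3. Better-Quasi-Ordering

**Theorem 3.1.** *The finite cocomparability graphs form a BQO under the minor relation.*

### 3.1. Proof Principle

We prove that a stronger relation has no bad array. Fix the constants
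$$\delta=2^{-40},\qquad c=2^{-54},\qquad n_0=2^{52}.$$
All bases will consist of numbers $\ge n_0$.

**Transparency.** A vertex set $M$ is *$n$-transparent* in an ordered graph $H$ if
$$\kappa_{H-M}(t)\ \ge\ c\,\kappa_H(t)-n\qquad\text{for all gaps }t .$$
We write $G\sqsubseteq_n H$ if $G$ has a model in $H$ whose vertex set is $n$-transparent. For arrays, the relation $R_\sigma$ is $\sqsubseteq_{\min\sigma}$.

We write $Y\prec H$ if $Y$ is a proper induced subgraph of $H$ and, for all $n\ge n_0$, every $n$-transparent set in $Y$ is $n$-transparent in $H$. Lemma 2.2 applies to this order.

**Prefixes.** A *prefix* $(G,g)$ is an ordered graph with a gap $g$ and a numbering of $C_g$. Its width is $\kappa_G(g)$. For prefixes of equal width, we write $(G,g)\sqsubseteq_n(H,h)$ if $G[A_g]$ has a model in $H[A_h]$ with two properties. First, the branch set of the $i$-th vertex of $C_g$ contains the $i$-th vertex of $C_h$. Second, the vertex set $M$ of the model satisfies
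$$\kappa_{H[I_h]-M}(t)\ \ge\ c\,\kappa_H(t)-n\qquad\text{for all }t\le h .$$
At the last gap, this is the relation on graphs.

A *prefix array* selects a prefix of $G_\sigma$, of constant width, for each $\sigma$ in a subfront. Whether it is bad on some subfront does not depend on the numberings, since any two of them differ by a constant permutation on a subfront.

The first proposition locates the badness in regions of growing width. Gaps and frames depend on $\sigma$, which we suppress.

**Proposition 3.2.** *Let $(G_\sigma)$ be bad for $\sqsubseteq$. After passing to a subfront, there are numbers $p_j$, gaps $g_j<h_j$, and frames $D_j$ on $[g_j,h_j]$ with separators $S_j$, for $j\in\mathbb N$, with the following properties. For each $j$, they are defined and the properties hold eventually.*

1. *We have $\kappa\ge j$ on $[g_j,h_j]$ and $|S_j|\le p_j$. Moreover, $D_j\le(A_{h_j},B_{h_j})$ and $D_j\le(B_{g_j},A_{g_j})$.*
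2. *The prefixes at $h_j$ form a bad prefix array. No prefix array at $g_j$ is bad.*
3. *For every sufficiently large $j'$, eventually $[g_{j'},h_{j'}]\subseteq[g_j,h_j]$, and there are $|S_j|$ disjoint paths from $S_j$ to $(g_{j'},h_{j'}]$.*

The second proposition embeds regions of growing width into each other.

**Proposition 3.3.** *Let $(G_\sigma)$ be bad for $\sqsubseteq$ and minimal with respect to $\prec$. Suppose each $\sigma$ comes with gaps $g_\sigma<h_\sigma$, a number $j_\sigma\ge2^{41}$, and a set $Z_\sigma\subseteq(g_\sigma,h_\sigma]$. Assume that $\kappa\ge j_\sigma$ on $[g_\sigma,h_\sigma]$, that $|Z_\sigma|\le\min(j_\sigma/16,\min\sigma)$, and that $j_\sigma$ tends to infinity with $\min\sigma$.*

*Then there are $\sigma\lhd\tau$ such that the following holds for $G=G_\sigma$, $H=G_\tau$, and $n=\min\sigma$. Let $S$ be a set of at most $n$ vertices of $G$. Let $P$ be a tight linkage of $p$ paths in $H$, with $48p^2\le n$, whose vertices in $(g_\tau,h_\tau]$ belong to $Z_\tau$. Then $G[(g_\sigma,h_\sigma]\cup S]$ has a model in $H-P$ such that:*

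1. *the span of each branch set meets $(g_\tau,h_\tau]$, and the branch sets of the vertices in $S$ cross $[g_\tau,h_\tau]$;*
2. *the vertices of the model and of $P$ together form an $n$-transparent set in $H$.*

We postpone both proofs and first derive the theorem.

### 3.2. Proving the Theorem

Suppose there is a bad array for the minor relation. It is also bad for $\sqsubseteq$, and by Lemma 2.2 we obtain a minimal bad array $(G_\sigma)$. We apply Proposition 3.2 to it.

**Diagonalizing.** We choose numbers $j_1<j_2<\dots$, bases $\Omega_1\supseteq\Omega_2\supseteq\dots$, and elements $a_1<a_2<\dots$ with $a_i\in\Omega_i$. With $q_i=p_{j_1}+\dots+p_{j_i}$, we require
$$j_i\ge2^{41},\qquad j_i\ge16q_{i-1},\qquad a_i\ge48q_i^2 .$$
By Lemma 2.1, we can also ensure the following on $\Omega_i$.

- Properties (1) and (2) hold for $j_i$, and (3) holds for all pairs $j_{i_0},j_i$ with $i_0<i$.
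- The prefixes at $g_{j_i}$ form a perfect prefix array.
- The graph induced on $C_{g_{j_i}}\cup S_{j_i}\cup C_{h_{j_i}}$ has constant isomorphism type, where $S_{j_i}$ is marked and the other two sets are numbered.

For the last item, note that this graph has at most $3p_{j_i}$ vertices.

Pass to the base $\{a_1,a_2,\dots\}$. For $\min\sigma=a_i$, let $j_\sigma=j_i$ and $[g_\sigma,h_\sigma]=[g_{j_i},h_{j_i}]$. For each $i_0<i$, fix a tight linkage of $|S_{j_{i_0}}|$ paths from $S_{j_{i_0}}$ to $(g_\sigma,h_\sigma]$ in $G_\sigma$. Only the last vertex of each path lies in $(g_\sigma,h_\sigma]$. Let $Z_\sigma$ consist of these last vertices, so $|Z_\sigma|\le q_{i-1}$. Proposition 3.3 now yields a pair $\sigma\lhd\tau$.

**Assembling a Model.** Let $n=\min\sigma=a_i$. Both $\sigma$ and $\tau$ are subsets of $\Omega_i$. In each of $G=G_\sigma$ and $H=G_\tau$, write $g,h,S$ for $g_{j_i},h_{j_i},S_{j_i}$. Let $U$ be the interior of $D_{j_i}$, and let $R=C_g\cup S\cup C_h$. By Proposition 3.2(1), the set $A_h$ is the disjoint union of $I_g$, $R$, and $U$. Every edge inside $A_h$ lies inside $A_g$, inside $R$, or inside $U\cup S$. We have a model for each of these three parts.

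For $R$, use the isomorphism $v\mapsto v'$ from $G[R]$ to $H[R]$. For $A_g$, use a model witnessing $(G,g)\sqsubseteq_n(H,g)$.

For $U\cup S$, let $P$ be the linkage that we fixed in $H$ from $S$ to $(g_\tau,h_\tau]$. Apart from their first vertices, its paths lie in $U$. Take the model from Proposition 3.3. Its branch sets avoid $S$, which covers $g$ and $h$, and their spans meet $(g,h]$. So they lie in $U$. For $v\in S$, add to the branch set of $v$ the path of $P$ that starts in $v'$. The result is connected by Lemma 2.4(1).

In each of the three models, a vertex $v'\in R$ is used only by the branch set of $v$, and is used by it whenever $v$ belongs to that part. Their union is therefore a model of $G[A_h]$ in $H[A_h]$ that respects the numbering of $C_h$.

It remains to check the widths. At gaps $t\le g$, the required edges lie in $I_g$ and are provided by the second model. At gaps $g<t\le h$, they are provided by Proposition 3.3(2). These edges avoid $P$, hence $S$, and so they lie in $U\subseteq I_h$. Thus $(G,h)\sqsubseteq_n(H,h)$, contradicting Proposition 3.2(2). This proves Theorem 3.1. ∎

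### 3.3. Consequences

Nash-Williams showed that the subsets of a BQO under domination, and its transfinite sequences under embedding, again form BQOs [NW65b, NW68]. This gives the first two statements below.

**Corollary 3.4.**

1. *The minor closures of sets of cocomparability graphs form a BQO under inclusion.*
2. *The graphs of arbitrary cardinality whose components are finite cocomparability graphs form a BQO under minors.*
3. *For every minor-monotone parameter $\mathsf p$, there are finitely many minor-increasing sequences of cocomparability graphs with the following property. The parameter $\mathsf p$ is unbounded on a set $\mathcal X$ of cocomparability graphs if and only if the minor closure of $\mathcal X$ contains one of the sequences.*

For (3), consider the downward-closed sets of cocomparability graphs on which $\mathsf p$ is unbounded. By (1), each contains one of finitely many minimal such sets. A downward-closed set in a WQO is a finite union of directed ones, so the minimal sets are directed. Being countable, each is generated by an increasing sequence.

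## 4. Finding the Frames

We prove Proposition 3.2 in two steps. First, we find bad prefixes of every width. Then we choose left boundaries for them so that both boundaries can be linked inwards.

### 4.1. Bad Prefixes

**Lemma 4.1.**

1. *Let $t'<t$ be gaps of width $k$ in $H$, with $\kappa\ge k$ on $[t',t]$. Then there is a tight linkage of $k$ paths from $C_{t'}$ to $C_t$. If it joins equal numbers and $n\ge24k^2$, then $(G,g)\sqsubseteq_n(H,t')$ implies $(G,g)\sqsubseteq_n(H,t)$.*
2. *If a prefix array at $t-1$ is perfect, then a prefix array at $t$ on the same front is not bad.*

*Proof.* For (1), Lemma 2.4(3) gives $k$ disjoint paths, each meeting both covers. So the linkage exists. Each of its paths meets each cover only in its respective end, and hence lies in $B_{t'}\cap A_t$. Add the paths to the corresponding branch sets. An edge that crosses a gap in $[t',t]$ and avoids the linkage lies in $I_t\setminus A_{t'}$. Lemma 2.5 therefore gives the inequality at these gaps. At earlier gaps it is unaffected.

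For (2), the set $A_t$ is the disjoint union of $I_{t-1}$ and $C_{t-1}\cup C_t\cup\{t\}$. Pass to a subfront on which the latter set induces a graph of constant isomorphism type, including both numberings, and on which $\min\sigma\ge\kappa(t)$. Extend the models by these isomorphisms. The inequality at the new gap is trivial. ∎

We say that a gap $t'\le t$ is *below* $t$ if $\kappa(t')\le\kappa(u)$ for all $u\in[t',t]$. This relation is transitive.

**Lemma 4.2.** *There are bad prefix arrays at gaps $t_0>t_1>\dots$, on decreasing subfronts, such that:*

1. *$\kappa(t_m)=m$, and $\kappa>m$ on $[t_{m+1},t_m-1]$;*
2. *no prefix array at gaps strictly below $t_m$ is bad.*

*Proof.* Any bad prefix array can be improved to one that satisfies (2). Among the bad prefix arrays below it, choose one of least width $k$, and restrict to $\min\sigma\ge24k^2$. Then apply Lemma 2.2 to the transitive closure of the relation between prefixes in Lemma 4.1(1). The first choice excludes bad arrays of smaller width, and the second those of width $k$.

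Improving the array of last gaps gives $t_0$. Assume $t_m$ is constructed. Empty prefixes are related, so $t_m>0$ on a subfront. By Lemma 4.1(2), the prefixes at $t_m-1$ form a bad array on a subfront. By (2), their width is $m+1$. Improve this array to obtain $t_{m+1}$. If its width were at most $m$, it would be strictly below $t_m$, contradicting (2). ∎

We diagonalize, so that each $t_m$ is eventually defined. Let $s_m$ be the last gap before $t_{m+1}$ of width $m$. Eventually, for any fixed $M$,
$$s_0<s_1<\dots<s_M<t_M<\dots<t_1<t_0,$$
and $\kappa\ge m$ on $[s_m,t_m]$ for $m\le M$. In particular, $(s_m,t_m]$ eventually has more vertices than any given number.

### 4.2. Linking Both Boundaries

For $j\le m\le M$, define $e(j,m,M)$ so that $m+e(j,m,M)$ is the least order of a frame on an interval $[g,h]$ with
$$s_j\le g\le s_M\qquad\text{and}\qquad t_M\le h\le t_m .$$
Eventually $0\le e(j,m,M)\le j$. The lower bound holds because the separator covers $h$. The upper bound is witnessed by the meet of $(B_{s_j},A_{s_j})$ and $(A_{t_m},B_{t_m})$. Pass to a subfront on which every $e(j,m,M)$ is eventually constant.

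Fix $j$. Choose $m$ and $M$ that minimize this constant, call the minimum $e$, and take a frame $D$ on $[g,h]$ that attains it. Choose $m'>\max(M,m+e)$. Let $h_j=t_{m'}$, and let $g_j$ be a gap of least width in $[g,h_j]$. Since $\kappa(g_j)\le\kappa(g)\le m+e<m'$, we have $g_j<s_{m'}$. Define
$$D_j\ =\ D\wedge(A_{h_j},B_{h_j})\wedge(B_{g_j},A_{g_j}),\qquad p_j=m'+e .$$

We bound the order of $D_j$. The join of $D$ and $(A_{h_j},B_{h_j})$ is an $h$-separation, so it has order at least $m$. Their meet thus has order at most $(m+e)+m'-m=p_j$. The join of this meet with $(B_{g_j},A_{g_j})$ is a reversed $g$-separation, so it has order at least $\kappa(g)\ge\kappa(g_j)$. The second meet therefore does not increase the order.

Eventually the interior of $D_j$ is non-empty, and so $D_j$ is a frame on $[g_j,h_j]$. This proves Proposition 3.2(1). Property (2) holds by Lemma 4.2, since $g_j$ is strictly below $t_{m'}$.

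For (3), let $j'\ge p_j$, and write $h_{j'}=t_{M'}$. Eventually $g_j<g_{j'}<s_{M'}$ and $t_{M'}\le h_j$, and $(g_{j'},h_{j'}]$ has more than $p_j$ vertices. Suppose the paths do not exist. By Menger's theorem, a set $W$ with $|W|<|S_j|\le p_j$ meets all paths from $S_j$ to $(g_{j'},h_{j'}]$.

The set $W$ covers no gap of $[g_{j'},h_{j'}]$. By Lemma 2.4(2), a component $K$ of $G_\sigma-W$ crosses this interval and contains a vertex of $(g_{j'},h_{j'}]$. Then $K$ avoids $S_j$, so it lies in the interior of $D_j$. By Lemma 2.4(1), the pair $(K\cup W,V(G_\sigma)\setminus K)$ is a frame on $[\min K-1,\max K]$. This frame is among those in the definition of $e(j,m',M')$. Its order is less than $m'+e$, contradicting the minimality of $e$. ∎

## 5. Cells and Reserved Edges

To prepare for Proposition 3.3, we decompose a single ordered graph $H$ with two distinguished gaps $g<h$. We cut it into cells and reserve edges of two kinds. *Connectors* will join adjacent cells. *Bridges* will never be used, and so provide transparency.

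### 5.1. Rails and Cells

Go through the edges $xy$, with $x<y$, by decreasing $y-x$. Accept $xy$ unless $x$ is already the left end, or $y$ already the right end, of an accepted edge. The accepted edges are the *rails*. They have three properties.

- Each vertex lies on at most two rails, one to either side.
- Rails that cross a common gap are disjoint.
- Every edge shares an end with a rail whose span contains its own.

If $w(t)$ denotes the number of rails crossing $t$, then $w(t)\le\kappa(t)\le2w(t)$.

Choose a set of gaps, the *cuts*, that contains $0,g,h,N$ and satisfies, for all consecutive cuts $a<b$:
$$\text{at least }\ \max(w(a),w(b))/400-1\ \text{ rails cross }[a,b]. \tag{1}$$
The set of all gaps qualifies. We take one of minimum size.

Consecutive cuts bound a *cell*, with gaps $[a,b]$ and vertices $(a,b]$. Its *height* $k$ is the minimum of $w$ on $[a,b]$. We fix a gap that attains it, the *valley* of the cell. Condition (1) gives
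$$w(a),\,w(b)\ \le\ 400(k+1). \tag{2}$$

**Lemma 5.1.** *If at least $q>0$ rails cross an interval of gaps, then at most nine cells of height at most $400q$ have their valley in it.*

*Proof.* Otherwise four such cells lie in the same one of $[0,g]$, $[g,h]$, $[h,N]$. There are at least three cuts between the first and the last of them. Replace these cuts by the two valleys. The two shortened cells satisfy (1) or disappear. The cell between the valleys satisfies (1) because of the $q$ rails. This contradicts minimality. ∎

Consider a cell of height $k$ and a number $0<q\le k$. Call a cell *low* if its height is at most $400q$. Walking right from the given cell, the *right stop* is the first gap that has $w<q$ or is the valley of the tenth low cell encountered. The *left stop* is defined symmetrically. A rail is *$q$-local* for the cell if it crosses a gap of the cell but neither stop.

**Lemma 5.2.**

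1. *At each gap of the cell, fewer than $2q$ of the crossing rails are not $q$-local.*
2. *Let $\mathcal R$ be a set of rails, each crossing an end of a low cell, such that at most $r$ of them cross any one gap. Then at most $88r$ vertices lie both on a rail of $\mathcal R$ and on a $q$-local rail.*

*Proof.* By Lemma 5.1 and the definition of the stops, fewer than $q$ rails cross both the given gap and a given stop. This shows (1). For (2), a rail of $\mathcal R$ that meets a $q$-local rail crosses a stop, or crosses an end of a low cell between the stops. At most $21$ low cells have an end there. So at most $44$ gaps, and hence $44r$ rails, are involved. ∎

### 5.2. Reserving Edges

A cell of height $k$ is *large* if $k\ge1/\delta$. Its *level* $\ell$ is then the greatest power of two that is at most $k$. Note that $\delta\ell$ is an integer.

**Lemma 5.3.** *For every large cell $[a,b]$, of height $k$ and level $\ell$, one can choose gaps $a^+,b^-\in[a,b]$ and reserve three sets of $\delta\ell$ rails each: bridges crossing $[a,b]$, left connectors crossing $[a,a^+]$, and right connectors crossing $[b^-,b]$. This can be done so that the following hold.*

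1. *The connectors of all cells are pairwise disjoint, and disjoint from all bridges.*
2. *Every cell, large or not, contains at most $k/8$ ends of reserved rails, where $k$ is its height.*
3. *In a large cell, each gap $u$ with $a^+<u<b^-$ is crossed by at least $k/2$ rails with both ends in the cell.*

Different cells may share bridges.

*Proof.* Let $a^+$ be the last gap of the cell such that at least $k/10$ of the $(k/10)$-local rails cross $[a,a^+]$. It exists by Lemma 5.2(1). Define $b^-$ symmetrically. A gap $u$ as in (3) is crossed by at least $0.8k$ local rails. Fewer than $0.1k$ of them cross $a$, and the same holds for $b$. This gives (3).

We reserve rails in rounds indexed by increasing powers of two. In round $\ell$, we first choose the bridges for all cells of level $16\ell$, and then the connectors for all cells of level $\ell$. We maintain the following invariant for each level $L$.

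> Rails reserved for cells of level $L$ cross only gaps with $w\ge L/4000$, and at most $50\delta L$ of them cross any one gap.

*Bridges.* Consider a cell of level $L=16\ell$ and height $k$, and let $q=k/4000$. Its *candidates* are the $q$-local rails that cross the cell and avoid all connectors chosen so far. Those connectors belong to cells of level at most $L/32$, which are low. At most $4\delta L$ of them cross any gap. By (1) and Lemma 5.2, the number of candidates is at least
$$k/400-1-2q-352\delta L\ \ge\ \delta L .$$
From the candidates of all cells of level $L$, choose an inclusion-minimal set $\mathcal B$ such that each of these cells is crossed by at least $\delta L$ members. Each cell takes $\delta L$ of them as its bridges.

At most $3\delta L$ members of $\mathcal B$ cross any gap $u$. Indeed, among the members crossing $u$, the $\delta L$ that reach farthest left suffice for the cells to the left of $u$. The $\delta L$ that reach farthest right suffice for the cells to its right. Another $\delta L$ suffice for a cell that contains $u$ strictly inside.

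*Connectors.* Treat the cells of level $\ell$ one after another, with $q=k/10$. All rails reserved so far belong to cells of level at most $16\ell$. These cells have height below $32\ell\le400q$, so they are low. At most $1600\delta\ell$ reserved rails cross any gap.

By Lemma 5.2(2), at most $88\cdot1600\,\delta\ell$ of the $q$-local rails crossing $[a,a^+]$ meet a reserved rail. As there are at least $k/10$ of them, we can choose $\delta\ell$ left connectors that avoid all reserved rails. We then choose the right connectors in the same way.

Cells of level $\ell$ are low for each other. By the definition of the stops, a given gap is therefore crossed by connectors of at most $21$ such cells. This contributes at most $42\delta\ell$ rails, and the invariant is maintained. Property (1) holds by construction.

For (2), every reserved rail crosses a cut. So if it has an end in the cell $[a,b]$, it crosses $a$ or $b$ and has only one end there. By the invariant, at most $400000\,\delta\,w(a)$ reserved rails cross $a$, and likewise for $b$. By inequality (2), the total is less than $(k+1)/1000$. Being an integer, it is at most $k/8$. ∎

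### 5.3. Cores

Let $Z\subseteq(g,h]$ satisfy $|Z|\le k/8$ for the height $k$ of each cell in $[g,h]$. The *core* of a cell is the subgraph induced on its vertices, without $Z$ and without the ends of reserved rails. The next lemma shows that the bridges more than compensate for the width that is lost in passing to the core.

**Lemma 5.4.** *Let $Y$ be the core of a cell of height $k$, and let $u$ be a gap of the cell.*

1. *If the cell is large, then $\delta\ell+c\,\kappa_Y(u)\ge c\,\kappa_H(u)+\delta k/4$. If moreover $a^+<u<b^-$, then $\kappa_Y(u)\ge k/4$.*
2. *If the cell is not large, then $\kappa_Y(u)\ge\kappa_H(u)-n_0/2$.*
3. *If the cell is large, then $Y\prec H$.*

*Proof.* Among disjoint edges crossing $u$, at most $\kappa(a)+\kappa(b)\le1600(k+1)$ leave the cell. The core omits at most $k/4$ vertices of the cell. Hence
$$\kappa_Y(u)\ \ge\ \kappa_H(u)-2000(k+1).$$
This gives (2). It also gives the first part of (1), since $\delta\ell>\delta k/2$ and $2000c(k+1)\le\delta k/4$. The second part follows from Lemma 5.3(3).

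For (3), the subgraph $Y$ is proper, as the bridges lie outside the cell. Let $M$ be $n$-transparent in $Y$, with $n\ge n_0$. Consider a gap $u$ of any cell, with core $Y'$. The set $M$ avoids all bridges, and it avoids $Y'$ unless $Y'=Y$. If the cell is large, its bridges together with edges in $Y'-M$ give
$$\kappa_{H-M}(u)\ \ge\ \delta\ell'+c\,\kappa_{Y'}(u)-n\ \ge\ c\,\kappa_H(u)-n ,$$
where $\ell'$ is its level. Otherwise $Y'\ne Y$, and (2) applies. ∎

## 6. Embedding Regions of Growing Width

We prove Proposition 3.3. Apply Section 5 to each $G_\sigma$, with the gaps $g_\sigma,h_\sigma$ and the set $Z_\sigma$. The cells in $[g_\sigma,h_\sigma]$ have height at least $j_\sigma/2$. So they are large, and the bound on $|Z_\sigma|$ holds. Read from left to right, they form the *word* of $\sigma$.

Let $\Phi(x)=2^{90}x^2$. By Lemma 2.3, we may assume that whenever $\sigma\lhd\tau$, all cells in the word of $\tau$ have height at least $\Phi(\min\sigma)$.

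### 6.1. Placing the Cells

Write $k(x)$ for the height of a cell $x$. An *$n$-placement* of a word $x_1\dots x_r$ in a word $y_1\dots y_{r'}$ is a strictly increasing map $\varphi$ of the positions such that:

- the core of $x_i$ is $\sqsubseteq_n$ the core of $y_{\varphi(i)}$, and $k(y_{\varphi(i)})\ge\Phi(k(x_i)+n)$;
- for $\varphi(i)\le m\le\varphi(i+1)$, we have $k(y_m)\ge\Phi(\min(k(x_i),k(x_{i+1}))+n)$.

**Lemma 6.1.** *For some $\sigma\lhd\tau$, the word of $\sigma$ has a $(\min\sigma)$-placement in the word of $\tau$.*

*Proof.* Suppose not. Apply Lemma 2.2 to non-empty factors of the words, ordered by containment. Write each member of the resulting minimal bad array as $\alpha x\beta$, where $x$ is a cell of least height.

On a subfront, the factors $\alpha$ are all empty or form a perfect array, by minimality. The same holds for the $\beta$. The cores of the cells $x$ are perfect for $\sqsubseteq$ on a subfront, by Lemma 5.4(3) and the minimality of $(G_\sigma)$. By Lemma 2.3, we may also assume that $k(x_\tau)\ge\Phi(k(x_\sigma)+\min\sigma)$ for all $\sigma\lhd\tau$.

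Now concatenate the three placements. The second condition holds next to $x_\sigma$, because every cell of $\alpha_\tau x_\tau\beta_\tau$ has height at least $k(x_\tau)$. So the array is not bad, a contradiction. ∎

Fix such a pair and a placement $\varphi$ of $x_1\dots x_r$ in $y_1\dots y_{r'}$. Let $G,H,n,S,P,p$ be as in Proposition 3.3. For a cell $y$ of $H$, let $M_y$ be the vertex set of the model that the placement puts into its core. If there is none, let $M_y=\emptyset$.

### 6.2. Joining the Cells

**Demands.** We call a vertex of $(g_\sigma,h_\sigma]\cup S$ *loose* if it lies in $S\cup Z_\sigma$ or on a rail that crosses a cut in $[g_\sigma,h_\sigma]$. All other vertices lie in cores, and keep the branch sets given by the placement. Each loose vertex receives a new branch set, which will cross a run of cells *assigned* to it.

To a vertex in $S\cup Z_\sigma$ we assign all of $y_1,\dots,y_{r'}$. For any other loose vertex $v$, let $x_i,\dots,x_{i'}$ be the cells of the word whose vertices meet the span of a rail at $v$. We assign to $v$ the cells $y_{\varphi(i)},\dots,y_{\varphi(i')}$.

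Let $y$ be a cell of the second word, and let $d$ be the number of vertices to which it is assigned. At most $2n$ of them lie in $S\cup Z_\sigma$. If $y=y_{\varphi(i)}$, each of the others lies on a rail crossing an end of $x_i$. If $y$ lies strictly between $y_{\varphi(i)}$ and $y_{\varphi(i+1)}$, each of the others lies on a rail crossing the cut between $x_i$ and $x_{i+1}$. In the remaining case there are no others.

By inequality (2) and the conditions on heights, in each case there is a $k\ge0$ with $d\le2000(k+n)$ and $k(y)\ge\Phi(k+n)$. Hence
$$100\max(d,n)^2\ \le\ c\,k(y). \tag{3}$$

**Strands.** For the cell $y=[a,b]$, with core $Y$, we construct $d$ disjoint connected sets that cross $[a,b]$. We call them *strands*.

By Lemma 2.5, the linkage $P$ meets at most $24p^2\le n/2$ of the left connectors of $y$, and at most as many of the right ones. By (3), we can choose $d$ connectors of each kind that avoid $P$.

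If $b^-\le a^++1$, pair them up. Otherwise, Lemma 5.4(1), the transparency of $M_y$, and (3) give
$$\kappa_{Y-M_y}(u)\ \ge\ c\,k(y)/4-n\ \ge\ d\qquad\text{for }a^+<u<b^- .$$
By Lemma 2.4(3), the graph $Y-M_y$ contains a tight linkage of $d$ paths from the vertices $\le a^++1$ to the vertices $\ge b^-$. Combine each path with one left and one right connector. In both cases, the resulting sets are connected by Lemma 2.4(1).

The strands of all cells are pairwise disjoint and avoid all the sets $M_y$. This holds because connectors are pairwise disjoint and avoid all cores. The strands and the sets $M_y$ also avoid $P$, since the cores exclude $Z_\tau$.

**The Model.** Give each loose vertex one strand from each cell assigned to it. Strands of consecutive cells cross a common gap, so their union is connected.

Consider an edge $vv'$ of $G[(g_\sigma,h_\sigma]\cup S]$. If both ends are in the same cell and neither is loose, the placement realizes the edge. In all other cases, we claim that the spans of the two branch sets intersect. Lemma 2.4(1) then makes them adjacent.

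The claim is clear if an end lies in $S\cup Z_\sigma$, and also if both ends lie in one cell and one of them is loose. If the ends lie in different cells, one of them, say $v$, lies on a rail whose span contains $v'$. Then $v$ is loose, and the image of the cell of $v'$ is assigned to it. This proves the claim. We have a model in $H-P$ that satisfies Proposition 3.3(1).

**Transparency.** Let $M$ be the vertex set of the model together with $P$. Let $u$ be a gap of any cell $y$ of $H$, with core $Y$. Take a maximum set of disjoint edges of $Y-M_y$ crossing $u$, and add the bridges of $y$ if $y$ is large.

By Lemma 5.3(1), these edges avoid all connectors. They also avoid the cores of the other cells. So they can meet $M$ only in $P$, or in the $d$ paths chosen inside $Y$. By Lemma 2.5, this affects at most $n/2+24d^2$ of them.

If $y$ belongs to the word and has level $\ell$, then Lemma 5.4(1) and (3) yield
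$$
\begin{aligned}
\kappa_{H-M}(u)\ &\ge\ \delta\ell+c\,\kappa_Y(u)-n-n/2-24d^2\\
&\ge\ c\,\kappa_H(u)-n+\bigl(\delta k(y)/4-n/2-24d^2\bigr)\\
&\ge\ c\,\kappa_H(u)-n .
\end{aligned}
$$
If $y$ does not belong to the word, then $M_y$ is empty and no paths were chosen in $Y$. Only the $n/2$ edges meeting $P$ are lost. The same bound follows from Lemma 5.4(1) if $y$ is large, and from Lemma 5.4(2) and $n\ge n_0$ otherwise.

So $M$ is $n$-transparent, which completes the proof of Proposition 3.3. ∎

## 7. Conclusion and Future Work

We have proved that the cocomparability graphs are better-quasi-ordered by minors. Exact matching of separators handles bounded width, transparent models handle unbounded width, and frames connect the two.

The structure of the graphs entered only through the fact that an edge dominates the vertices between its ends. A natural next case is that of chordal graphs. There the layout is a tree, and a region of large width need not dominate the narrow branches attached to it. It would also be interesting to allow vertex labels from an arbitrary BQO, and to find an analogue of transparency for minors of tournaments.

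The conjecture for all finite graphs will need further ideas. Already in planar graphs, a model can block a highly connected region completely, and our method of keeping connectivity in reserve does not apply.

## References

- [Geo25] A. Georgakopoulos. On better-quasi-ordering under graph minors. arXiv:2510.19285, 2025.
- [GR00] M. C. Golumbic and U. Rotics. On the clique-width of some perfect graph classes. *Int. J. Found. Comput. Sci.* 11, 2000.
- [KMT26] A. Kominatos, R. Mahmoud, and D. M. Thilikos. Obstructions for minor-closed classes of limiting densities below 3/2. arXiv:2606.24326, 2026.
- [Kri89] I. Kříž. Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture. *Ann. of Math.* 130, 1989.
- [KS93] D. Kratsch and L. Stewart. Domination on cocomparability graphs. *SIAM J. Discrete Math.* 6, 1993.
- [Mar94] A. Marcone. Foundations of BQO theory. *Trans. Amer. Math. Soc.* 345, 1994.
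- [NW65a] C. St. J. A. Nash-Williams. On well-quasi-ordering transfinite sequences. *Proc. Cambridge Philos. Soc.* 61, 1965.
- [NW65b] C. St. J. A. Nash-Williams. On well-quasi-ordering infinite trees. *Proc. Cambridge Philos. Soc.* 61, 1965.
- [NW68] C. St. J. A. Nash-Williams. On better-quasi-ordering transfinite sequences. *Proc. Cambridge Philos. Soc.* 64, 1968.
- [Peq17] Y. Pequignot. Towards better: A motivated introduction to better-quasi-orders. *EMS Surv. Math. Sci.* 4, 2017.
- [PPT23] C. Paul, E. Protopapas, and D. M. Thilikos. Graph parameters, universal obstructions, and WQO. arXiv:2304.03688, 2023.
- [Rad54] R. Rado. Partial well-ordering of sets of vectors. *Mathematika* 1, 1954.
- [RS90] N. Robertson and P. D. Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. *J. Combin. Theory Ser. B* 48, 1990.
- [RS04] N. Robertson and P. D. Seymour. Graph minors. XX. Wagner's conjecture. *J. Combin. Theory Ser. B* 92, 2004.
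- [Tho89] R. Thomas. Well-quasi-ordering infinite graphs with forbidden finite planar minor. *Trans. Amer. Math. Soc.* 312, 1989.
- [Tho00] S. Thomassé. On better-quasi-ordering countable series-parallel orders. *Trans. Amer. Math. Soc.* 352, 2000.
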